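\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\Gam}{\Gamma}
\newcommand{\tz}{\theta_0}
\newcommand{\tes}{\hat\theta_n}
\newcommand{\hu}{\hat u_n}
\newcommand{\cip}{\xrightarrow{P}}
\newcommand{\qbic}{\mathrm{QBIC}^{\sharp}_n}

\title{A short proof of the Schwarz type expansion for LAQ models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Acceptance ratio, Laplace approximation, locally asymptotically quadratic family,
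marginal quasi-likelihood, Schwarz's criterion.}

\begin{document}

\begin{abstract}
We give a short proof of Eguchi and Masuda's stochastic expansion of the marginal quasi-log
likelihood in locally asymptotically quadratic (LAQ) models, with random information and several
rates of convergence. By Bennett's acceptance-ratio identity, it is enough to evaluate the Taylor
remainder at two random draws. Passing to the estimator requires evaluating it at two maximizers.
We make explicit two conditions used in the original argument and show by examples that the
expansion can fail without either of them. The $L^1$ version follows under weaker moment conditions.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the derivation of Schwarz type criteria for LAQ models.
Schwarz \cite{Sch78} obtained his criterion by expanding the logarithm of a marginal likelihood,
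and Cavanaugh and Neath \cite{CavNea99} extended the derivation under almost-sure conditions on the
observed information. Eguchi and Masuda \cite[Theorem 3.7]{EM16} gave an expansion in probability
that allows misspecification, several rates of convergence and a random limiting information
matrix. It is the basis of their quasi-Bayesian information criterion (QBIC).

Their proof estimates the $L^1$ distance between the localized integrand and a Gaussian function.
The error is divided into a prior part and a likelihood part, each part is cut at a large radius,
and five probabilities are bounded. The likelihood equation, a linearization of the estimator and
another Taylor expansion then move the centre to the estimator. Jasra, Kamatani and Masuda
\cite[Appendix A]{JKM17} estimate the same distance, and their argument is adapted to Schwarz type
expansions in \cite[Theorem A.1]{EM18}; see also \cite[Theorem A.6]{EM26}. In other settings,
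Miller \cite{Mil21} uses generalized dominated convergence, while Spokoiny
\cite[Proposition A.1]{Spo22} and Brunel \cite{Bru26} combine a local estimate with tail estimates.

We compute the ratio of the two integrals exactly instead. It is a quotient of two expectations of
bounded functions of the Taylor remainder, one at a Gaussian draw and one at a posterior draw. The
remainder vanishes along every tight sequence, so both expectations tend to one. Likewise, the
difference of the two maxima lies between the values of the remainder at the two maximizers. There
is no error integral to cut up, no Gaussian tail to estimate, no subsequence to extract and no
estimator to linearize.

The identity is due to Bennett \cite{Ben76}, and is a case of the bridge sampling identity of Meng
and Wong \cite{MenWon96}. DiCiccio, Kass, Raftery and Wasserman \cite{DKRW97} used bridge sampling
to improve Laplace's approximation numerically. Bounded functions of a density ratio also appear,
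after conditioning on a ball, in the proof of the Bernstein--von Mises theorem in
\cite[Section 10.2]{van98}, and the comparison of maxima is familiar from $M$-estimation. What we
contribute is the use of the identity as a proof of the expansion, which we have not seen elsewhere.

Read literally, \cite[Theorem 3.7]{EM16} is false. Its proof uses two facts that do not follow from
the listed hypotheses: that the prior density at the optimal value stays away from zero, and, for
the expansion around the estimator, that the normalized estimator is tight. The first is automatic
for a prior not depending on $n$. The second belongs to the setting announced at the start of
\cite[Section 3]{EM16}. We prove the whole theorem with these two conditions made explicit, and show
that neither can be omitted. A multiplicative form of the expansion needs neither. All references to
\cite{EM16} are to the arXiv text of June 2016.

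\medskip

Section \ref{sec:pre} fixes the notation and recalls the identity. The results are stated in Section
\ref{sec:qbic}, and the two counterexamples are in Section \ref{sec:ex}. Section \ref{sec:proofs}
contains the proofs, which use no result of the papers cited above.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic model setup}

Let $(\Omega,\F,\pr)$ be a probability space, $\Theta\subset\R^p$ a bounded convex open set, and
$\tz\in\Theta$. The quasi-log likelihood $\HH_n$ is a random continuous function on $\bar\Theta$,
and $\tes$ is a measurable maximizer of it. For a nonrandom prior density $\pi_n$, the marginal
quasi-likelihood is
\[
f_n:=\int_\Theta \exp\{\HH_n(\theta)\}\pi_n(\theta)\,d\theta .
\]
The rate matrix is $A_n=\mathrm{diag}(a_{1,n}(\tz)I_{p_1},\dots,a_{K,n}(\tz)I_{p_K})$, where the
$a_{k,n}$ are positive nonrandom functions with $a_{k,n}(\tz)\to0$. Put
\[
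\theta_n(u):=\tz+A_nu,\qquad \UU_n:=\{u:\theta_n(u)\in\Theta\},\qquad \hu:=A_n^{-1}(\tes-\tz).
\]
Let $\ZZ_n(u):=\exp\{\HH_n(\theta_n(u))-\HH_n(\tz)\}$ on $\UU_n$ and $\ZZ_n:=0$ elsewhere, and write
\[
\D_n:=A_n\p_\theta\HH_n(\tz),\qquad \Gam_n(\theta):=-A_n\p_\theta^2\HH_n(\theta)A_n,\qquad
T_n(M):=\int_{|u|\ge M}\ZZ_n(u)\,du .
\]
We use $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. ``Tight'' means
$O_p(1)$. Quantities in $o_p$ and $O_p$ statements need only be defined with probability tending to one.

\subsection{The acceptance-ratio identity}

Let $g,h\ge0$ have finite positive integrals, and let $V$ and $W$ have densities proportional to $g$
and $h$, respectively. Then
\begin{equation}\label{bennett}
\Big(\int h\Big)\,\E\bigg(1\wedge\frac{g(W)}{h(W)}\bigg)
=\Big(\int g\Big)\,\E\bigg(1\wedge\frac{h(V)}{g(V)}\bigg),
\end{equation}
because both sides equal $\int g\wedge h$.

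\section{Quasi-Bayesian information criterion}\label{sec:qbic}

\subsection{Stochastic expansion}

The following are Assumptions 3.1--3.3 of \cite{EM16} in our notation.

\begin{ass}\label{A1}
$\HH_n\in\mathcal C^3(\Theta)$, $\D_n=O_p(1)$, and $\Gam_n(\tz)\cip\Gam_0$ for an a.s.\ positive
definite random matrix $\Gam_0$. Moreover,
\[
\epsilon_n:=\max_{i,j,k}\sup_{u\in\UU_n}\big|\p_{u^i}\p_{u^j}\p_{u^k}\log\ZZ_n(u)\big|=o_p(1).
\]
\end{ass}

\begin{ass}\label{A2}
$\pi_n(\tz)>0$, $\sup_{n,\theta}\pi_n(\theta)<\infty$, and
$\sup_{|u|<M}|\pi_n(\theta_n(u))-\pi_n(\tz)|\to0$ for every $M>0$.
\end{ass}

\begin{ass}\label{A3}
$\lim_{M\to\infty}\limsup_{n}\pr(T_n(M)>\eta)=0$ for every $\eta>0$.
\end{ass}

Define the quadratic $q_n(u):=\D_n[u]-\frac12\Gam_0[u,u]$. Its maximizer is $m_n:=\Gam_0^{-1}\D_n$,
and completing the square gives
\begin{equation}\label{G}
G_n:=\int_{\R^p}e^{q_n(u)}du=(2\pi)^{p/2}(\det\Gam_0)^{-1/2}e^{q_n(m_n)},\qquad
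q_n(m_n)=\tfrac12|\Gam_0^{-1/2}\D_n|^2 .
\end{equation}

\begin{thm}\label{main}
Under Assumptions \ref{A1} to \ref{A3},
\begin{equation}\label{mult}
f_n=e^{\HH_n(\tz)}(\det A_n)\,G_n\,\{\pi_n(\tz)+o_p(1)\}.
\end{equation}
Suppose in addition that $\liminf_n\pi_n(\tz)>0$.
\begin{itemize}
\item[(i)] We have
\begin{align*}
\log f_n&=\HH_n(\tz)+\sum_{k=1}^Kp_k\log a_{k,n}(\tz)-\frac12\log\det\Gam_0+\frac p2\log2\pi\\
&\qquad+\frac12|\Gam_0^{-1/2}\D_n|^2+\log\pi_n(\tz)+o_p(1).
\end{align*}
\item[(ii)] If $\hu$ is tight, then
\begin{equation}\label{iia}
\log f_n=\HH_n(\tes)+\frac p2\log2\pi-\frac12\log\det\{-\p_\theta^2\HH_n(\tes)\}
+\log\pi_n(\tes)+o_p(1).
\end{equation}
If also $\log a_{k,n}(\tes)=\log a_{k,n}(\tz)+o_p(1)$ for each $k$, then
\begin{equation}\label{iib}
\log f_n=\HH_n(\tes)+\sum_{k=1}^Kp_k\log a_{k,n}(\tes)+\frac p2\log2\pi
-\frac12\log\det\Gam_n(\tes)+\log\pi_n(\tes)+o_p(1).
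\end{equation}
\end{itemize}
\end{thm}

In contrast to \cite{EM16}, consistency of $\tes$ is not assumed in (i), and
$\log\pi_n(\tes)=\log\pi_n(\tz)+o_p(1)$ is not assumed in (ii). The next result shows how little
tightness adds to consistency.

\begin{prop}\label{tight}
Under Assumptions \ref{A1} and \ref{A3}, $\hu$ is tight if and only if $\tes\cip\tz$ and
$\Gam_n(\tes)=O_p(1)$.
\end{prop}

\begin{rem}
Both extra conditions are at work in \cite[Section 7.2]{EM16}. There an additive error $o_p(1)$ is
taken out of $\log\{\pi_n(\tz)G_n+o_p(1)\}$, which calls for the lower bound on $\pi_n(\tz)$. The
convergence of the normalized observed information at $\tes$ is also used, and by Proposition
\ref{tight} this already forces tightness of a consistent estimator. Consistency alone suffices for
(ii) whenever $\sup_\theta\|\Gam_n(\theta)\|=O_p(1)$, for instance under
\cite[Assumption 3.11]{EM16}.\qed
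\end{rem}

\subsection{Convergence of the expected values}

By \eqref{iia}, the statistic
\[
\qbic:=-2\HH_n(\tes)+\log\det\{-\p_\theta^2\HH_n(\tes)\}-2\log\pi_n(\tes)-p\log2\pi
\]
approximates $-2\log f_n$. So that it is defined also when $\tes\in\p\Theta$, in this subsection we
take $\p_\theta^2\HH_n$ to be continuous on $\bar\Theta$ and $\pi_n$ to be defined there. Infima and
suprema in $\theta$ range over $\bar\Theta$. Put
\[
\lambda_n:=\inf_\theta\lambda_{\min}(\Gam_n(\theta)),\qquad
\Lambda_n:=\sup_\theta\|\Gam_n(\theta)\|,\qquad
\kappa_n:=\Lambda_n+\frac{1+|\D_n|^2}{\lambda_n}.
\]

\begin{thm}\label{mean}
Let Assumptions \ref{A1} and \ref{A2} hold, with $\inf_{n,\theta}\pi_n(\theta)>0$. Suppose that, from
some index on, $\lambda_n>0$ a.s.\ and $(\kappa_n)$ is uniformly integrable. Then
$\E|{-2}\log f_n-\qbic|\to0$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 3.15]{EM16}. The hypotheses there imply Assumption \ref{A1}, and they
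bound all moments of $\D_n$ and $\Lambda_n$ and the $q$th moment of $1/\lambda_n$ for some $q>3p$.
By H\"older's inequality, any $q>1$ already makes $(\kappa_n)$ uniformly integrable. Assumption
\ref{A3} and the moment condition on $\hu$ imposed there are not needed.\qed
\end{rem}

\section{Two counterexamples}\label{sec:ex}

In both examples $\Theta=(-1,1)$, $\tz=0$, $A_n=n^{-1/2}$, $\D_n=0$ and $\Gam_n(0)=\Gam_0=1$. The
function $\HH_n$ is nonrandom and at most $1$. Thus $\HH_n-2$ is the log-likelihood of a misspecified
Bernoulli model whose observation always equals one. Every hypothesis listed in
\cite[Theorem 3.7]{EM16} holds.

\subsection{A vanishing prior}

Let $\HH_n(\theta)=-n\theta^2/2$ and $\pi_n(\theta)=c_n(\theta^2+1/n)$, where $c_n\to3/2$ is the
normalizing constant. Assumptions \ref{A1} to \ref{A3} hold and $\tes=0$. However,
\[
f_n=n^{-1/2}\pi_n(0)\int_{-\sqrt n}^{\sqrt n}(1+u^2)e^{-u^2/2}du
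=n^{-1/2}\pi_n(0)\sqrt{2\pi}\,\{2+o(1)\}.
\]
Hence the remainders in both (i) and (ii) tend to $\log2$.

\subsection{A distant narrow peak}

Let $\pi_n\equiv1/2$ and $\rho=n^{1/16}\ge2$. Set $\psi(x)=\{(1-x^2)\vee0\}^4$, which is of class
$\mathcal C^3$, and $\psi_n(u)=\psi((u-\rho^4)/\rho^3)$. Define $\HH_n(\theta)=\ell_n(\sqrt n\,\theta)$,
where
\[
\ell_n(u)=1-(1+u^2/2)\{1-\psi_n(u)\}.
\]
Outside $S_n=[\rho^4-\rho^3,\rho^4+\rho^3]$ we have $\ell_n(u)=-u^2/2$. On $S_n$,
\[
\ell_n'''=(1+u^2/2)\psi_n'''+3u\psi_n''+3\psi_n'=O(1/\rho),
\]
so Assumption \ref{A1} holds. On $S_n$ we also have $\ell_n(u)\le1-\rho^2(u-\rho^4)^2/8$, because
$u\ge\rho^4/2$ there and $1-\psi(x)\ge x^2$ for $|x|\le1$. Thus $\int_{S_n}e^{\ell_n}=O(1/\rho)$, and
Assumption \ref{A3} holds.

The unique maximizer of $\ell_n$ is $\hu=\rho^4$, so $\tes=n^{-1/4}\to0$ and $\HH_n(\tes)=1$. Since
$\psi''(0)=-8$, we get $\Gam_n(\tes)=4\rho^2+8\rho^{-6}$. Theorem \ref{main}(i) applies, and
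comparison with it shows that the remainder in \eqref{iia} equals
\[
\log(2\rho)-1+o(1)=\tfrac1{16}\log n+O(1).
\]
This is of the same order as Schwarz's penalty.

\section{Proofs}\label{sec:proofs}

Write $r_n:=\log\ZZ_n-q_n$, which is $-\infty$ outside $\UU_n$, and
$J_n:=\int\ZZ_n(u)\,du\in(0,\infty)$. We use bounded convergence in the following form: if $Y_n$ is
uniformly bounded and $o_p(1)$, then $\E(Y_n|\F)=o_p(1)$.

\subsection{Proof of Theorem \ref{main}}

\emph{Tight points.}
Since $\UU_n$ is convex, the map $u\mapsto\Gam_n(\theta_n(u))$ is Lipschitz on $\UU_n$ with constant
$p^{3/2}\epsilon_n$. Put $\delta_n:=\|\Gam_n(\tz)-\Gam_0\|+p^{3/2}\epsilon_n=o_p(1)$. With Taylor's
formula we obtain
\[
\|\Gam_n(\theta_n(u))-\Gam_0\|\le\delta_n(1+|u|),\qquad |r_n(u)|\le\delta_n(1+|u|)|u|^2,
\qquad u\in\UU_n.
\]
Let $v_n$ be any tight sequence, possibly defined on an extension of the probability space. Then
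$\pr(v_n\in\UU_n)\to1$ because $A_n\to0$. These bounds and Assumption \ref{A2} give
\begin{equation}\label{key}
r_n(v_n)\cip0,\qquad \Gam_n(\theta_n(v_n))\cip\Gam_0,\qquad \pi_n(\theta_n(v_n))-\pi_n(\tz)\cip0 .
\end{equation}

\medskip

\emph{Two draws.}
Extend the probability space by $V_n$ and $W_n$, with $\F$-conditional densities $\ZZ_n/J_n$ and
$e^{q_n}/G_n$, respectively. By \eqref{bennett},
\begin{equation}\label{ab}
G_n\alpha_n=J_n\beta_n,\qquad
\alpha_n:=\E\big(1\wedge e^{r_n(W_n)}\,\big|\,\F\big),\qquad
\beta_n:=\E\big(1\wedge e^{-r_n(V_n)}\,\big|\,\F\big).
\end{equation}
We may take $W_n=m_n+\Gam_0^{-1/2}\xi$, with $\xi$ standard normal and independent of $\F$. This is
tight, so $\alpha_n\cip1$ by \eqref{key} and bounded convergence. Since
$J_n\ge\alpha_nG_n\ge\alpha_n(2\pi)^{p/2}(\det\Gam_0)^{-1/2}$, it follows that $1/J_n=O_p(1)$. Then
$V_n$ is tight as well: in
\[
\pr(|V_n|\ge M)=\E\{T_n(M)/J_n\}\le\eta+\pr(J_n<\eta)+\pr(T_n(M)>\eta^2),
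\]
let $n\to\infty$, then $M\to\infty$ using Assumption \ref{A3}, and then $\eta\to0$. Hence
$\beta_n\cip1$ in the same way, and $J_n/G_n=\alpha_n/\beta_n\cip1$.

The substitution $\theta=\theta_n(u)$ gives
\begin{equation}\label{exact}
f_n=e^{\HH_n(\tz)}(\det A_n)\,J_n\,\bar\pi_n,\qquad
\bar\pi_n:=\E\big\{\pi_n(\theta_n(V_n))\,\big|\,\F\big\},
\end{equation}
and $\bar\pi_n=\pi_n(\tz)+o_p(1)$ by \eqref{key} and bounded convergence. This proves \eqref{mult}.
If $\liminf_n\pi_n(\tz)>0$, taking logarithms and using \eqref{G} gives (i).

\medskip

\emph{Two maximizers.}
Both $\hu$ and $m_n$ are tight, so both lie in $\UU_n$ with probability tending to one. As $\hu$
maximizes $q_n+r_n$ and $m_n$ maximizes $q_n$,
\[
r_n(m_n)\le\log\ZZ_n(\hu)-q_n(m_n)\le r_n(\hu).
\]
Therefore \eqref{key} yields
\begin{gather*}
\HH_n(\tes)=\HH_n(\tz)+q_n(m_n)+o_p(1),\\
\log\det\Gam_n(\tes)=\log\det\Gam_0+o_p(1),\qquad \log\pi_n(\tes)=\log\pi_n(\tz)+o_p(1).
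\end{gather*}
Substituting in (i) gives \eqref{iib} with $a_{k,n}(\tz)$ in place of $a_{k,n}(\tes)$. This is
\eqref{iia}, since $\det\Gam_n(\tes)=(\det A_n)^2\det\{-\p_\theta^2\HH_n(\tes)\}$. Under the condition
on $a_{k,n}(\tes)$ it is also \eqref{iib}.\qed

\begin{rem}
The $L^1$ estimate from which earlier proofs start is now a consequence, since
\[
\int|\ZZ_n-e^{q_n}|\,du=G_n\big(J_n/G_n+1-2\alpha_n\big)
\]
and $G_n=O_p(1)$. The convergence $\alpha_n\cip1$ used only Assumption \ref{A1}. Under that assumption
alone, then, $J_n/G_n\cip1$ implies $T_n(M)\le G_n\pr(|W_n|\ge M\,|\,\F)+o_p(1)$, and hence Assumption
\ref{A3}. So for the uniform prior, Assumption \ref{A3} is necessary as well as sufficient
for (i).\qed
\end{rem}

\subsection{Proof of Proposition \ref{tight}}

If $\hu$ is tight, then $\tes\cip\tz$ because $A_n\to0$, and $\Gam_n(\tes)\cip\Gam_0$ by \eqref{key}.

Conversely, put $L_n:=\|\Gam_n(\tes)\|+p^{3/2}\epsilon_n=O_p(1)$. By consistency, the unit ball around
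$\hu$ lies in $\UU_n$ with probability tending to one. On this event $\log\ZZ_n$ is nonnegative and has
zero gradient at $\hu$, and its Hessian has norm at most $L_n$ on the ball. Hence $\ZZ_n\ge e^{-L_n}$
there. With $\omega_p$ the volume of the unit ball, it follows that
\[
\pr(|\hu|\ge M+1)\le\pr(L_n>L)+\pr\big(T_n(M)\ge\omega_pe^{-L}\big)+o(1).
\]
Let $n$, $M$ and $L$ tend to infinity in this order.\qed

\subsection{Proof of Theorem \ref{mean}}

Let $n$ be large. Taylor's formula and the inequality
$\D_n[u]\le|\D_n|^2/\lambda_n+\lambda_n|u|^2/4$ give
\begin{equation}\label{env}
\log\ZZ_n(u)\le\D_n[u]-\frac{\lambda_n}2|u|^2\le\kappa_n-\frac{|u|^2}{4\kappa_n},\qquad u\in\UU_n .
\end{equation}
Since $\kappa_n=O_p(1)$, Assumption \ref{A3} holds. By continuity, \eqref{env} also shows that
$b_n:=\HH_n(\tes)-\HH_n(\tz)$ satisfies $0\le b_n\le\kappa_n-|\hu|^2/(4\kappa_n)$. Thus
$|\hu|\le2\kappa_n$ is tight, and Theorem \ref{main}(ii) gives $D_n:=\log f_n+\frac12\qbic\cip0$.

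It remains to prove uniform integrability. By \eqref{exact},
\[
D_n=\log J_n-b_n+\frac12\log\det\Gam_n(\tes)+\log\frac{\bar\pi_n}{\pi_n(\tes)}-\frac p2\log2\pi .
\]
The unit ball around the origin lies in $\UU_n$, and on it
$\log\ZZ_n\ge-|\D_n|-\Lambda_n/2\ge-\kappa_n$, since $2|\D_n|\le|\D_n|^2/\lambda_n+\Lambda_n$.
Together with \eqref{env}, this gives
\[
\omega_pe^{-\kappa_n}\le J_n\le e^{\kappa_n}(4\pi\kappa_n)^{p/2}.
\]
The eigenvalues of $\Gam_n(\tes)$ lie in $[1/\kappa_n,\kappa_n]$, the prior term is bounded, and
$\kappa_n\ge\lambda_n+1/\lambda_n\ge2$. Hence $|D_n|\le C\kappa_n$ for a constant $C$. So $(D_n)$ is
uniformly integrable, and $\E|D_n|\to0$.\qed

\end{document}
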